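\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\kl}{\mathrm{KL}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Global Guarantees of Mean Field Variational Inference\\ and Gibbs Sampling for Community Detection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Known guarantees for mean field variational inference and Gibbs sampling in the Stochastic Block Model either concern two communities or start from an estimate that has already found every community. We remove the initializer for an arbitrary number $k$ of communities, which may grow and need not be known. Let $I$ be the R\'enyi divergence between the two edge distributions. When $nI\gtrsim k^3/\log k$, the mean field objective with suitably chosen working parameters has no spurious local optima. The Gibbs sampler, and coordinate ascent with arbitrarily fine random rounding, then find all communities in polynomial time from every initial state. This yields the minimax rate without any spectral or semidefinite step. The condition is optimal up to one logarithmic factor: there are models with $k^2\lesssim nI\lesssim k^3/\log^2k$ in which the objective has a spurious local optimum at every temperature. The mean field landscape therefore becomes benign near $k^3$, well above the level $k^2$ at which spectral methods begin to work.
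\end{abstract}

\section{Introduction}

Mean field variational inference \cite{blei} and Gibbs sampling are the two standard tools for Bayesian community detection in the Stochastic Block Model (SBM). Both are local: they update each node using the current state of the others. Zhang and Zhou \cite{zz20} proved that batch versions of both converge to the minimax misclassification rate of \cite{zz16}. For $k$ communities of comparable size they assume $nI/k^3\to\infty$, and an initializer that misclassifies only a small multiple of $n/k$ nodes. Such an initializer has already located every community, so the global part of the problem is handed to spectral clustering or semidefinite programming. It is natural to ask whether local updates can do this part themselves.

Later work has mostly kept the initializer. Variational EM is analyzed from a spectral start in \cite{lwy}, and the mixing time bounds of \cite{zg,ps} need a start correlated with the truth. The results we know of without such a start concern two communities. For mean field they include the studies of the landscape and of random starts in \cite{mswy,swm}. For Markov chains they include the work of Jerrum and Sorkin \cite{js} on planted bisection. The closest result is due to Liu, Mohanty, Raghavendra, Rajaraman and Wu \cite{lmrrw}. They show that a Gibbs sampler at high temperature becomes positively correlated with two planted communities from any start, and they leave $k$ communities as an open problem. With three or more communities the picture is less favorable. The modularity objective has an overlap gap, and a natural Markov chain for it is exponentially slow \cite{bhamidi}.

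In this paper we give global guarantees for general $k$ and determine, up to a logarithm, the signal strength they require. The mean field objective depends on the edge probabilities through an inverse temperature $t$ and a threshold $\lambda$. We treat these as working parameters and do not set them to their true values.

\medskip
\noindent\textit{An Informal Statement of Main Result:} There are constants $C,c>0$ such that the following hold.
\begin{itemize}
\item If $nI\ge Ck^3/\log k$, then for an explicit range of $(t,\lambda)$ every local optimum of the mean field objective is close to the truth. The Gibbs sampler and randomly rounded coordinate ascent get close to the truth in polynomial time from every initial state.
\item For large even $k$ there are models with $nI$ anywhere in the range $Ck^2\le nI\le ck^3/\log^2k$ in which, for every $t>0$ and every $\lambda$ between the two edge probabilities, some local optimum misclassifies a third of the nodes.
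\end{itemize}

Here ``close'' means an error that is a small fraction of one community, which is the accuracy that \cite{zz20} assumes at the outset. Combining the two stages gives the minimax rate under the signal condition of \cite{zz20}, for $k\le n^{1/6}$, with no initializer and with unknown edge probabilities. The results cover sparse networks, and only an upper bound on $k$ has to be supplied. The change of parameters is needed, since at the true values we exhibit spurious optima at arbitrarily large signal strength.

Several ingredients come from earlier work. Tempering a variational objective goes back to deterministic annealing \cite{un}, and $\lambda$ is a resolution parameter in the sense of \cite{rb}. The rounded algorithm is an instance of the replication scheme of \cite{dgr}. We use the principle of \cite{lmrrw} that a time-averaged Markov chain is locally stationary, together with a variance computation of the kind used by Chatterjee \cite{chatterjee} for pseudolikelihood. Angelini and Ricci-Tersenghi \cite{art} predicted, by physics methods, that local algorithms are limited by a competition between the instability of the uninformative state and the onset of glassy states. Our two bounds make a form of this competition rigorous. The lower bound rests on the friendly bisections of \cite{mss}, which Sellke \cite{sellke} used in a similar way for spin glasses. The main new step is to test second-order stationarity on one community and one label at a time. This forces most nodes to be nearly certain of their labels, and we show that noise cannot sustain such certainty inside a divided community.

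\paragraph{Organization} Section \ref{sec:method} describes the model and the algorithms, and Section \ref{sec:theory} states the results. Section \ref{sec:diss} discusses what remains open. The theorems are proved in Section \ref{sec:proofs}, and the auxiliary lemmas in Appendix \ref{sec:aux}.

\paragraph{Notation} We write $[n]=\{1,\dots,n\}$, $e_b$ for a standard basis vector, and $\ip{\cdot}{\cdot}$ for the entrywise inner product. The $i$-th row of a matrix $\pi$ is $\pi_i$. The entropy of a probability vector $h$ is $H(h)$, and $\mathrm{softmax}(f)_b=e^{f_b}/\sum_{b'}e^{f_{b'}}$. The constants $C,c>0$ may change from line to line. Unless stated otherwise they depend only on the constant $\rho$ introduced below.

\section{Mean Field Method for Community Detection}\label{sec:method}

\subsection{Stochastic Block Model}
The $n$ nodes are divided into $k\ge2$ communities $\cC_1,\dots,\cC_k$, and $z_i$ is the community of node $i$. With $m=n/k$ and $n_a=|\cC_a|$, we assume $m/\rho\le n_a\le\rho m$ for a constant $\rho\ge1$. The adjacency matrix $A$ is symmetric with zero diagonal. Its entries above the diagonal are independent Bernoulli variables, with mean $p$ if $z_i=z_j$ and mean $q<p$ otherwise. Put
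\[
W=A-\E A,\qquad \mu=(p-q)m,\qquad \sigma^2=pm,\qquad r=\mu/\sigma .
\]
Thus $\mu$ and $\sigma$ are the signal and the noise in the number of edges from a node to one community. The divergence $I=-2\log[\sqrt{pq}+\sqrt{(1-p)(1-q)}]$ satisfies $nI\asymp kr^2$ when $p\le2/3$.

\subsection{Mean Field Objective}
We fit $K\ge k$ labels. Let $\Pi$ be the set of $n\times K$ matrices whose rows are probability vectors, and identify a labeling with a matrix in $\Pi$ with $0/1$ entries. Under a uniform prior on labelings and working edge probabilities $p'>q'$, the mean field method maximizes
\begin{equation}\label{eq:F}
F(\pi)=t\sum_{i\ne j}(A_{ij}-\lambda)\ip{\pi_i}{\pi_j}+\sum_iH(\pi_i),\qquad\pi\in\Pi,
\end{equation}
where
\[
t=\frac12\log\frac{p'(1-q')}{q'(1-p')},\qquad \lambda=\frac1{2t}\log\frac{1-q'}{1-p'};
\]
see \cite[Section 2]{zz20}. Every $t>0$ and $\lambda\in(0,1)$ arise from some pair $(p',q')$, so we work with $(t,\lambda)$ directly.

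\subsection{Coordinate Ascent with Random Rounding}
Define
\begin{equation}\label{eq:h}
c_{ij}=2t(A_{ij}-\lambda),\qquad f_i=\sum_{j\ne i}c_{ij}\pi_j,\qquad h_i=\mathrm{softmax}(f_i).
\end{equation}
As a function of row $i$, $F$ is strictly concave with maximizer $h_i$. Coordinate Ascent Variational Inference (CAVI) replaces $\pi_i$ by $h_i$. It stalls at any saddle point, such as the matrix with all entries $1/K$, so some randomness is needed for a guarantee from every start.

\medskip
\noindent\textbf{Algorithm 1 (rounded CAVI).} Fix an integer $M\ge1$. Start from any $\pi^{(0)}\in\Pi$ whose entries are multiples of $1/M$. At each step choose a node $i$ uniformly at random, draw $M$ independent labels from $h_i$, and replace $\pi_i$ by their empirical distribution. Return $\pi^{(s)}$, where $s$ is uniform on $\{0,\dots,T-1\}$.

\medskip
For $M=1$ this is the Gibbs sampler. For large $M$ each step is a CAVI step up to an error of order $M^{-1/2}$.

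\medskip
\noindent\textbf{Algorithm 2 (unknown parameters).} For each pair $0<q'<p'<1$ of multiples of $n^{-3}$ and each $t\in\{2^{-j}:1\le j\le 1+\log_2n\}$, run Algorithm 1 with $M=1$, $T=32n^6$ and $\lambda=q'+\frac34(p'-q')$. Each run gives a triple $(x,p',q')$, where $x$ is a labeling. Select the triple under which $A$ has the largest likelihood. Keep the labels whose size is at least $1/(2\rho^2)$ times the largest size, and move all other nodes to any kept label. Return the resulting labeling $\hat x$ and the number $\hat k$ of kept labels.

\section{Theoretical Justifications}\label{sec:theory}

\subsection{Loss Function}
We count the mass placed on wrong labels,
\[
\ell(\pi)=\min_{\phi}\sum_{i=1}^n\big(1-\pi_{i,\phi(z_i)}\big),
\]
where $\phi$ ranges over injections from $[k]$ to $[K]$. For $K=k$ this is half of the $\ell_1$ loss in \cite{zz20}. A bound $\ell(\pi)\le\epsilon m$ with small $\epsilon$ says that every community has been found.

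\subsection{Global Guarantees}
Let $\Lambda=t\mu$ and $\theta=(\lambda-q)/(p-q)$. We assume
\begin{equation}\label{eq:cond}
K^6\le n,\qquad \tfrac23\le\theta\le\tfrac56,\qquad \Lambda\ge C_0K,\qquad t^2\sigma^2\le c_0\log\Lambda .
\end{equation}
A point $\pi$ is \emph{second-order stationary} if $\pi_i=h_i$ for all $i$ and the Hessian of $F$ along $\Pi$ is negative semidefinite at $\pi$. Every local maximizer has this property.

\begin{theorem}\label{thm:landscape}
There are constants $c_0,C_0,C>0$, depending only on $\rho$, for which (\ref{eq:cond}) implies the following. With probability at least $1-6/n$, every second-order stationary point of $F$ satisfies
\[
\ell(\pi)\le Cm\sqrt{K/\Lambda}.
\]
\end{theorem}

\begin{theorem}\label{thm:algorithm}
Assume (\ref{eq:cond}). On the same event, for every $M\ge1$, every initial state and every $T\ge32M^3n^6$, the output of Algorithm 1 satisfies
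\[
\E\big[\ell(\pi^{(s)})\,\big|\,A\big]\le Cm\sqrt{K/\Lambda}.
\]
\end{theorem}

Since $t\sigma=\Lambda/r$, a value of $t$ satisfying (\ref{eq:cond}) exists once $r^2\ge CK^2/\log K$. For $K=k$ this reads
\[
nI\gtrsim k^3/\log k .
\]
The next theorem removes the need to know $p$, $q$ or $k$. Let $\bar n_{\min}=\min_{a\ne b}(n_a+n_b)/2$.

\begin{theorem}\label{thm:adaptive}
Assume $K^6\le n$, $q\asymp p\le1/2$ and $nI\log K/(kK^2)\to\infty$. Then Algorithm 2 gives $\ell(\hat x)=o_P(m)$ and $\p(\hat k=k)\to1$.

Assume in addition $p=o(1)$ and $nI/k^3\to\infty$. Run $n$ iterations of the batch algorithm BCAVI of \cite{zz20} from $\hat x$, with $\hat k$ labels and uniform priors. With probability tending to one, its output satisfies
\[
\ell(\hat\pi)\le n\exp\big(-(1-o(1))\bar n_{\min}I\big).
\]
\end{theorem}

The last bound is the minimax rate \cite{zz16,zz20}.

\medskip
\noindent\textit{Remark 1 (The threshold).} Suppose two communities of sizes $n_a\le n_{a'}$ share a label. In expectation, a node of the smaller one receives from that label a field proportional to $(1-\theta)n_a-\theta n_{a'}$. If $\theta>1/2$ this is negative, and the node prefers an unused label. The true parameters of a sparse network give $\theta<1/2$, and modularity corresponds to $\theta\approx1/k$. Those choices hold merged communities of equal size together.

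\medskip
\noindent\textit{Remark 2 (The temperature).} The lower bound on $\Lambda$ makes the uninformative point unstable. The upper bound on $t\sigma$ keeps the noise from freezing a wrong partition. The true parameters give $t\sigma\asymp r$ when $q\asymp p\le 2/3$, which is far too cold.

\subsection{Spurious Optima}
Both restrictions on $t$ are necessary, up to a logarithm.

\begin{theorem}\label{thm:lower}
There are absolute constants $c_1,C_1,k_1>0$ with the following property. Fix an even $k\ge k_1$ and a value $r\ge\sqrt k$. Let $K=k$, let all communities have size $m$, let $q=1/2$, and choose $p$ so that $\mu/\sigma=r$. With probability tending to one as $n\to\infty$, the following hold for all $\lambda\in[q,p]$ and $t>0$.
\begin{enumerate}
\item[(i)] If $\Lambda\le c_1k$, the matrix with all entries $1/k$ is a strict local maximizer of $F$.
\item[(ii)] If $t\sigma\ge C_1\log r$, then $F$ has a local maximizer with $\ell(\pi)\ge n/3$. Moreover, there is a labeling from which the Gibbs sampler keeps $\ell\ge n/3$ for $e^{cn}$ steps with probability $1-o(1)$, where $c=c(k,r)>0$.
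\end{enumerate}
\end{theorem}

Because $\Lambda=rt\sigma$, the two cases cover every $t>0$ when $r\log r\le c_1k/C_1$. So $F$ has a local maximizer with $\ell\ge n/3$ at every temperature throughout
\[
k^2\lesssim nI\lesssim k^3/\log^2k .
\]
By contrast, spectral clustering misclassifies only a fraction $O(k^2/(nI))$ of the nodes in this model \cite{lr}. The true parameters have $t\sigma=(1+o(1))r$ here, so case (ii) applies to them however large $r$ is.

\section{Discussion}\label{sec:diss}

\subsection{The Exact Order of the Threshold}
Theorems \ref{thm:landscape} and \ref{thm:lower} differ by a factor $\log k$. We expect $k^3/\log k$ to be the correct order. Our spurious optima mix two communities at a time, and optima that mix many should survive at somewhat higher temperatures. We have proved the lower bound only for $q=1/2$, because it relies on \cite{mss}.

\subsection{Random Starts and Running Time}
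Theorem \ref{thm:lower} shows that traps exist. It does not show that a random start falls into one, so it does not settle the question in \cite{lmrrw} of whether annealed Gibbs sampling is computationally optimal. On the positive side, the bound on $T$ is polynomial but crude, and we have made no attempt to optimize it or the grid in Algorithm 2.

\section{Proofs of Main Theorems}\label{sec:proofs}

\subsection{Proofs of Theorems \ref{thm:landscape} and \ref{thm:algorithm}}
We take $c_0\le1$ small and then $C_0$ large. No constant $C$ below depends on either choice. Put
\[
L=\log\Lambda,\qquad\omega=m/\Lambda^2+k\log n .
\]
From $\mu\le\sigma^2$ we get $t\le t^2\sigma^2/\Lambda$, and from $r^2\le m$ we get $\Lambda^2\le c_0Lm$. Together with $K^6\le n$, these give
\begin{equation}\label{eq:sizes}
\max\{t,\Lambda/m\}\le c_0L/\Lambda,\quad \Lambda\le m^{2/3},\quad K\le m^{1/5},\quad \omega\le Cm/\Lambda,\quad kK\omega\le Cm .
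\end{equation}

For $\pi\in\Pi$, a community $a$ and a label $b$, define
\[
N_{ab}=\sum_{i\in\cC_a}\pi_{ib},\qquad N_b=\sum_aN_{ab},\qquad \tilde N_{ab}=\sum_{i\in\cC_a}h_{ib},\qquad D_{ab}=N_{ab}-\tilde N_{ab}.
\]
Let $D_a=\sum_b|D_{ab}|$ and $D=\sum_aD_a$. Let $b(a)$ be a label maximizing $N_{ab}$, and put
\[
Q_a=n_a-N_{a,b(a)},\qquad Q=\sum_aQ_a,\qquad B=\frac1m\sum_bN_b^2\,\mathbb I\{N_b>10\rho m\}.
\]
Thus $Q\le\ell(\pi)$ measures how much the communities are divided, and $B$ measures oversized labels.

Let $\bar\pi$ be obtained from $\pi$ by averaging the rows within each community. Let $\xi=2tW\pi$ be the noise field. For $i\in\cC_a$,
\begin{equation}\label{eq:field}
f_{ib}=\frac{2\Lambda}m(N_{ab}-\theta N_b)+\xi_{ib}-2t(p-\lambda)\pi_{ib},\qquad \frac{\Lambda}{6m}\le t(p-\lambda)\le\frac{\Lambda}{3m}.
\end{equation}
Write $U_a$ and $\bar\xi_a$ for the averages of $f_i$ and $\xi_i$ over $\cC_a$. Finally, put
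\[
v_{ib}=h_{ib}(1-h_{ib}),\qquad V_{ib}=h_{ib}(e_b-h_i)=v_{ib}(e_b-w_{ib}),
\]
where $w_{ib}$ is the law $h_i$ conditioned to avoid $b$. In particular,
\begin{equation}\label{eq:VV}
\ip{V_{ib}}{V_{jb}}=v_{ib}v_{jb}\big(1+\ip{w_{ib}}{w_{jb}}\big).
\end{equation}

Both theorems follow from one statement about distributions on $\Pi$. For an absolute constant $C_*$, fixed in Part One, consider the conditions
\begin{align}
&\E\sum_i\ip{\xi_i}{h_i-\pi_i}\le1,\label{eq:T1}\\
&\E\Big[D_{ab}^2+\sum_{i\ne j\in\cC_a}c_{ij}\ip{V_{ib}}{V_{jb}}\Big]\le\E\Big[\sum_{i\in\cC_a}v_{ib}+C_*\sum_{i\ne j\in\cC_a}c_{ij}^2v_{ib}v_{jb}\Big]+1\quad\text{for all }a,b.\label{eq:T2}
\end{align}
Here and in the rest of this subsection $A$ is fixed, and the expectation is over $\pi$.

\begin{proposition}\label{prop:main}
On the event of Lemma \ref{lem:noise}, every distribution on $\Pi$ that satisfies (\ref{eq:T1}) and (\ref{eq:T2}) has $\E\ell(\pi)\le Cm\sqrt{K/\Lambda}$.
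\end{proposition}

Part One verifies the two conditions in the settings of the two theorems. Parts Two to Four prove the proposition. They show that most communities consist of nearly certain nodes, that the nodes of a community cannot disagree much, and that these facts leave only the true partition.

\medskip
\noindent\textbf{Part One: Verifying the Conditions.}
Take first the point mass at a second-order stationary point. Then $\pi=h$, so (\ref{eq:T1}) holds and $D_{ab}=0$. Perturb $\pi$ in the direction with rows $V_{ib}$ for $i\in\cC_a$ and zero rows elsewhere. Since $\sum_{b'}(V_{ib})_{b'}^2/h_{ib'}=v_{ib}$, the second derivative of $F$ in this direction is
\[
\sum_{i\ne j\in\cC_a}c_{ij}\ip{V_{ib}}{V_{jb}}-\sum_{i\in\cC_a}v_{ib}.
\]
It is nonpositive, which gives (\ref{eq:T2}).

Now consider Algorithm 1. Its update $P_i$ of row $i$ resamples that row from its conditional law under
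\[
\mathbf p_M(\pi)\propto\prod_i\binom{M}{M\pi_{i1},\dots,M\pi_{iK}}\ \exp\Big(M\sum_{i<j}c_{ij}\ip{\pi_i}{\pi_j}\Big).
\]
Every state has probability at least $\exp(-2tMn^2-Mn\log K)\ge\exp(-Mn^2)$. Let $\nu_s$ be the law after $s$ steps and $\nu=T^{-1}\sum_{s<T}\nu_s$ the law of the output. The chain rule gives
\[
\kl(\nu_s\|\mathbf p_M)=\kl(\nu_s\|\nu_sP_i)+\kl(\nu_sP_i\|\mathbf p_M).
\]
Averaging over $i$ and using convexity,
\[
\sum_i\kl(\nu_s\|\nu_sP_i)\le n\big[\kl(\nu_s\|\mathbf p_M)-\kl(\nu_{s+1}\|\mathbf p_M)\big].
\]
Sum over $s$ and use joint convexity to get $\sum_i\kl(\nu\|\nu P_i)\le Mn^3/T$. By the Pinsker and Cauchy--Schwarz inequalities, $\sum_i\mathrm{TV}(\nu,\nu P_i)\le1/(8Mn)$. Let $\E_i$ denote expectation over a fresh draw of row $i$. For any functions with $|\Phi_i|\le n$, we obtain
\begin{equation}\label{eq:inv}
\sum_i\big|\E\Phi_i-\E\,\E_i\Phi_i\big|\le\frac1{4M}.
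\end{equation}

Put $X_i=\pi_i-h_i$. Neither $h_i$ nor $\xi_i$ depends on row $i$, so $\E_i\ip{\xi_i}{X_i}=0$. Also $|\ip{\xi_i}{X_i}|\le4tn\le n$. Hence (\ref{eq:inv}) gives (\ref{eq:T1}).

For (\ref{eq:T2}) we apply (\ref{eq:inv}) to $\Phi_i=X_{ib}D_{ab}$, $i\in\cC_a$, whose sum is $D_{ab}^2$. The multinomial law gives $\E_i[X_{ib}X_i]=V_{ib}/M$ and $\E_i|X_{ib}|\le2v_{ib}$. Given $X_{ib}$, the other coordinates of $X_i$ have mean $-X_{ib}w_{ib}$ and total variance at most $1/M$. Therefore
\begin{equation}\label{eq:third}
\E_i\big[|X_{ib}|\,\|X_i\|_2^2\big]\le\E_i\big[2|X_{ib}|^3+|X_{ib}|/M\big]\le4v_{ib}/M .
\end{equation}
Fix $j\ne i$. Let $h_j',v_{jb}',V_{jb}'$ be computed with row $i$ replaced by $h_i$, so that they do not depend on $\pi_i$. This replacement changes $f_j$ by $-c_{ij}X_i$, where $|c_{ij}|\le2t\le1$. Now $h_{jb}$ is the logistic function of $f_{jb}-\log\sum_{b'\ne b}e^{f_{jb'}}$, and the first two derivatives of the logistic function at that point are at most $v_{jb}$ in absolute value. It follows, with absolute constants, that $v'_{jb}\asymp v_{jb}$, that $\|V'_{jb}-V_{jb}\|_1=O(|c_{ij}|v_{jb})$, and that
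\[
h_{jb}=h'_{jb}+c_{ij}\ip{V'_{jb}}{X_i}+O\big(c_{ij}^2v'_{jb}\|X_i\|_2^2\big).
\]
Since $\pi_j$ does not depend on row $i$, (\ref{eq:third}) and $\|V_{ib}\|_\infty\le v_{ib}$ give
\[
M\,\E_i[X_{ib}X_{jb}]=-M\,\E_i[X_{ib}h_{jb}]=-c_{ij}\ip{V_{ib}}{V_{jb}}+O(c_{ij}^2v_{ib}v_{jb}).
\]
Also $M\E_iX_{ib}^2=v_{ib}$. Summing over $i,j\in\cC_a$ yields (\ref{eq:T2}), even with $MD_{ab}^2$ in place of $D_{ab}^2$.

\medskip
\noindent\textbf{Part Two: Most Communities Are Frozen.}
Fix $a,b$ and write $S=\sum_{i\in\cC_a}v_{ib}$. For distinct $i,j\in\cC_a$,
\[
c_{ij}=2t(p-\lambda)+2tW_{ij},\qquad c_{ij}^2\le8t^2(W_{ij}+2p).
\]
We use (\ref{eq:VV}), the bounds on $t(p-\lambda)$ in (\ref{eq:field}), and Lemma \ref{lem:noise}(c), both with the vectors $w_{ib}$ and with all vectors equal. As $t^2p\le L/m$, this gives
\[
\sum_{i\ne j\in\cC_a}\big(c_{ij}\ip{V_{ib}}{V_{jb}}-C_*c_{ij}^2v_{ib}v_{jb}\big)\ge\Big(\frac\Lambda3-CL^2\Big)\frac{S^2}m-CS-C\omega .
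\]
For large $C_0$, condition (\ref{eq:T2}) therefore implies
\begin{equation}\label{eq:key}
\E D_{ab}^2+\frac{\Lambda}{4m}\E S^2\le C\,\E S+C\omega .
\end{equation}
Since $CS-\Lambda S^2/(4m)\le C^2m/\Lambda$, we get $\E D_{ab}^2\le Cm/\Lambda$. With $K^5\le m$,
\begin{equation}\label{eq:D}
k\,\E D\le Ck^2K\sqrt{m/\Lambda}\le Cm\sqrt{K/\Lambda}.
\end{equation}

Let $\varepsilon=1/(600\rho^2)$. Put $\bar v_{ab}=n_a^{-1}\sum_{i\in\cC_a}v_{ib}$ and $s_a=\sum_b\bar v_{ab}$. Call community $a$ \emph{frozen} if
\[
s_a\le\varepsilon/50\qquad\text{and}\qquad\max_b\bar v_{ab}\le\Lambda^{-1/4}.
\]
By (\ref{eq:key}), $\Lambda\E\bar v_{ab}^2\le C\E\bar v_{ab}+C\omega/m$. Markov's inequality and $s_a^2\le K\sum_b\bar v_{ab}^2$ then give
\[
\p(a\text{ is not frozen})\le C(K+\Lambda^{1/2})\,\E\sum_b\bar v_{ab}^2\le C\sqrt{K/\Lambda}\,\big(\E s_a+K\omega/m\big).
\]
Moreover,
\[
n_as_a=\sum_{i\in\cC_a}(1-\|h_i\|_2^2)\le2\sum_{i\in\cC_a}(1-h_{i,b(a)})\le2(Q_a+D_a).
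\]
Let $J_0$ be the number of communities that are not frozen. Summing over $a$ and using $kK\omega\le Cm$,
\begin{equation}\label{eq:J0}
m\,\E J_0\le C\sqrt{K/\Lambda}\,\big(\E Q+\E D+m\big).
\end{equation}

\medskip
\noindent\textbf{Part Three: Disagreement Within Communities.}
Define
\[
G_a=\frac1{n_a}\sum_{i,j\in\cC_a}\kl(h_i\|h_j)\ge0,\qquad G=\sum_aG_a .
\]
The normalizing constants of the softmax cancel in the double sum, so $G_a=\sum_{i\in\cC_a}\ip{h_i}{f_i-U_a}$. The first term of the field in (\ref{eq:field}) is constant on $\cC_a$ and drops out. Hence
\[
G=\sum_i\ip{\xi_i}{h_i-\pi_i}+\ip{\xi}{\pi-\bar\pi}+\sum_{a,b}\bar\xi_{ab}D_{ab}-2t(p-\lambda)\ip{h}{\pi-\bar\pi}.
\]
We bound the first term by (\ref{eq:T1}) and the second by Lemma \ref{lem:noise}(b). Lemma \ref{lem:noise}(a) gives $|\bar\xi_{ab}|\le CLk$ for the third. For the fourth, use $\sum_i\|\pi_i-\bar\pi_i\|_1\le4Q$ and (\ref{eq:sizes}). The result is
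\begin{equation}\label{eq:G}
\E G\le C\sqrt{c_0}\,L\,\E(Q+B)+CLk\,\E D+C\omega .
\end{equation}

Next we bound two quantities by $G$. Call $a$ \emph{mixed} if $Q_a>\varepsilon n_a$, and let $J$ be the number of mixed communities. If $a$ is mixed and $D_a\le\varepsilon n_a/2$, then $\max_b\tilde N_{ab}\le(1-\varepsilon/2)n_a$. If it is also frozen, Lemma \ref{lem:frozen} gives $G_a\ge\varepsilon Ln_a/48$. Consequently
\begin{equation}\label{eq:J}
mJ\le mJ_0+CD+CG/L .
\end{equation}

Let $g_{ab}=\max_{b'}U_{ab'}-U_{ab}$ and
\[
\Gamma=\sum_{a,b}N_{ab}\min\{g_{ab}/\Lambda,\,k\}.
\]
We have $\kl(h_i\|h_j)=-H(h_i)-\ip{h_i}{f_j}+\log\sum_be^{f_{jb}}$, and the average of the last term over $j\in\cC_a$ is at least $\max_bU_{ab}$. Thus
\[
G_a\ge\sum_b\tilde N_{ab}g_{ab}-\sum_{i\in\cC_a}H(h_i).
\]
By the Gibbs variational principle, any probability vector $h$ on $[K]$, any label $b$ and any $y\ge0$ satisfy
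\begin{equation}\label{eq:ent}
H(h)\le y(1-h_b)+Ke^{-y}.
\end{equation}
Taking $y=4L$ and $b=b(z_i)$ gives $\sum_iH(h_i)\le4L(Q+D)+\omega$. Therefore
\begin{equation}\label{eq:Gamma}
\Gamma\le kD+\big(G+4L(Q+D)+\omega\big)/\Lambda .
\end{equation}

\medskip
\noindent\textbf{Part Four: Conclusion.}
By (\ref{eq:field}) and Lemma \ref{lem:noise}(a),
\[
\Big|\frac{U_{ab}}{2\Lambda}-\frac{N_{ab}-\theta N_b}{m}\Big|\le\frac{CL}{\Lambda}\Big(1+\frac{N_b}m\Big).
\]
For large $C_0$, Lemma \ref{lem:pop} applies and gives $\ell+B\le C(mJ+\Gamma)$ for every $\pi$. Take expectations and insert (\ref{eq:J0}), (\ref{eq:G}), (\ref{eq:J}) and (\ref{eq:Gamma}). Using $Q\le\ell$,
\[
\E(\ell+B)\le C\Big(\sqrt{c_0}+\sqrt{K/\Lambda}+L/\Lambda\Big)\E(\ell+B)+C\Big(k\,\E D+\omega+m\sqrt{K/\Lambda}\Big).
\]
The first coefficient is at most $1/2$ when $c_0$ is small and $C_0$ is large. By (\ref{eq:sizes}) and (\ref{eq:D}), the last term is at most $Cm\sqrt{K/\Lambda}$. This proves Proposition \ref{prop:main}, and with it Theorems \ref{thm:landscape} and \ref{thm:algorithm}. \qed

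\subsection{Proof of Theorem \ref{thm:adaptive}}
Constants in this proof may also depend on the bound on $p/q$. Let $R=r^2\log K/K^2$, which tends to infinity. Since $p-q\ge r^2/m$, the grid point $(p',q')$ nearest to $(p,q)$ gives $\theta=3/4+o(1)$. Some $t$ in the grid has $KR^{1/4}\le\Lambda\le2KR^{1/4}$, and then
\[
t^2\sigma^2=\Lambda^2/r^2\le4R^{-1/2}\log K .
\]
So (\ref{eq:cond}) holds for this run, with $\Lambda/K\to\infty$. By Theorem \ref{thm:algorithm}, its output $x^\circ$ has $\ell(x^\circ)=o_P(m)$.

Each triple $(x,p',q')$ defines a matrix $P'$ of edge probabilities, and there are at most $K^nn^6$ such matrices. Let $P$ be the true matrix, $\mathcal L$ the log-likelihood, and $\zeta=n\log K+7\log n$. Apply Markov's inequality to the square root of the likelihood ratio and to the reciprocal of the likelihood ratio. With probability at least $1-2/n$, every $P'$ satisfies
\[
-\sum_{i<j}\frac{(P'_{ij}-P_{ij})^2}{P'_{ij}(1-P'_{ij})}-\zeta\le\mathcal L(P')-\mathcal L(P)\le-\sum_{i<j}\Big(\sqrt{P'_{ij}}-\sqrt{P_{ij}}\Big)^2+2\zeta .
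\]
The labelings $x^\circ$ and $z$ disagree about $o_P(m^2)$ pairs of nodes, so for that run the sum on the left is $o_P(r^2m)$. Also $\zeta=o(r^2m)$, because $r^2/(K\log K)\to\infty$. For the selected triple, the sum on the right is therefore $o_P(r^2m)$.

A pair for which $P'_{ij}$ and $P_{ij}$ lie on different sides of $(p+q)/2$ contributes at least $(p-q)^2/(16p)=r^2/(16m)$ to that sum. Hence there are $o_P(m^2)$ such pairs. This excludes $p'$ and $q'$ lying on the same side of $(p+q)/2$. So the selected labeling $x$ and the truth disagree about $o_P(m^2)$ pairs.

The number of ordered pairs within communities that $x$ separates is $\sum_a(n_a^2-\sum_bN_{ab}^2)\ge mQ/\rho$. Thus $Q=o_P(m)$. Two communities with the same label $b(a)$ would then produce at least $cm^2$ wrong pairs. So $a\mapsto b(a)$ is injective and $\ell(x)=Q=o_P(m)$, with probability tending to one. The last step of Algorithm 2 then keeps exactly the $k$ labels $b(a)$ and moves $o_P(m)$ nodes. This proves the first claim.

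For the second claim we use \cite[Theorems 3.1 and 3.2 of the arXiv version]{zz20}, which for comparable community sizes and uniform priors state the following. Suppose $q\asymp p=o(1)$ and $nI/k^3\to\infty$. Suppose the initializer has loss at most a sufficiently small constant times $\bar n_{\min}$, with probability tending to one. Then after at least $nI/k$ iterations, BCAVI has loss at most $n\exp(-(1-o(1))\bar n_{\min}I)$ with probability tending to one. The labeling $\hat x$ is such an initializer. \qed

\subsection{Proof of Theorem \ref{thm:lower}}
Here $C$ and $c$ are absolute constants. Let $Z$ be the matrix of the true labeling and $\tilde A=A-\lambda(1_n1_n^T-I_n)$, so that $F(\pi)=t\ip{\tilde A\pi}{\pi}+\sum_iH(\pi_i)$. We use the following bound from \cite[Theorem 5.2]{lr}. If a random graph has independent edges with probabilities at most $p_0$, and $np_0\ge\log n$, then its centered adjacency matrix has operator norm at most $C\sqrt{np_0}$ with probability tending to one.

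\medskip
\noindent\textbf{Part One: High Temperature.}
The matrix with entries $1/k$ is a stationary point, and the Hessian there is $V\mapsto2t\ip{\tilde AV}{V}-k\|V\|_F^2$. For $\lambda\in[q,p]$, the largest eigenvalue of $\tilde A$ is at most
\[
\mu+\|W\|_{\rm op}\le\mu+C\sqrt k\,\sigma\le C\mu .
\]
So the Hessian is negative definite when $\Lambda\le c_1k$.

\medskip
\noindent\textbf{Part Two: Low Temperature.}
Write $A=A^\circ+A^1$. Here $A^\circ\sim G(n,1/2)$, and $A^1$ contains each pair that lies within a community and is missing from $A^\circ$ with probability $2(p-q)$. The entries of $A^1$ are independent, with mean $p-q=O(n^{-1/2})$ within communities. With $W^\circ=A^\circ-\E A^\circ$,
\[
\tilde A=W^\circ+(p-q)(ZZ^T-\theta1_n1_n^T)+\mathcal R,\qquad\|\mathcal R\|_{\rm op}=O(n^{1/4})=o(\sigma).
\]
The matrix $\mathcal R$ contributes $o(tn\sigma)$ to $F$, uniformly on $\Pi$.

Let $\gamma=1/10$. Minzer, Sah and Sawhney \cite{mss} prove the following, for this and any other $\gamma<0.175$. With probability tending to one, $G(N,1/2)$ has an equipartition in which every vertex has at least $\gamma\sqrt N$ more neighbors in its own part than in the other.

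For each $j\le k/2$, choose such an equipartition of $A^\circ$ restricted to the \emph{block} $\cC_{2j-1}\cup\cC_{2j}$, uniformly at random among all of them. Give its parts the labels $2j-1$ and $2j$ in random order, and call the resulting labeling $x$. It depends only on the edges of $A^\circ$ inside blocks. By symmetry each part is a uniformly random half of its block. So $N_{ab}(x)=m/2+o(m)$ for $a,b$ in the same block, and $\ell(x)=n/2-o(n)$.

Let $d=\lfloor\gamma m/(8r)\rfloor$. Consider any $\pi$ with $\sum_i(1-\pi_{i,x_i})=d$, and put $\Delta=\pi-x$. We bound the three terms of
\[
F(\pi)-F(x)=2t\ip{\tilde Ax}{\Delta}+t\ip{\tilde A\Delta}{\Delta}+\sum_iH(\pi_i).
\]

\emph{The linear term.} For any matrix $Y$,
\[
\ip{Y}{\Delta}=\sum_i\sum_{b\ne x_i}\pi_{ib}(Y_{ib}-Y_{i,x_i}).
\]
Take $Y=(\tilde A-\mathcal R)x$, and note that all labels of $x$ have size $m$. If $b$ is the other label of the block of $i$, the difference is at most $-\gamma\sqrt{2m}+o(\sigma)\le-\gamma\sigma$. For any other $b\ne x_i$ it is at most $-\mu/2+o(\sigma)+\eta_{ib}+\eta_i$, where
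\[
\eta_{ib}=|(W^\circ x)_{ib}|,\qquad \eta_i=\Big|\sum_{j\text{ in the block of }i}W^\circ_{ij}\Big| .
\]
Here we used that $(W^\circ x)_{i,x_i}$ is at least half of the sum defining $\eta_i$.

Each $\eta_i$ is the absolute value of a sum of at most $2m$ independent variables $\pm1/2$. The same is true of each $\eta_{ib}$, given $x$ and the edges inside blocks. Let $\Xi$ be the sum of all the quantities $(\eta_i-\mu/8)_+$ and $(\eta_{ib}-\mu/8)_+$. Hoeffding's inequality bounds the means of the two parts of $\Xi$, and the bounded differences inequality shows that each part fluctuates by $O_P(n)$. So $\Xi\le Cnk\sigma e^{-cr^2}+o(n\sigma)$ with probability tending to one. Since $\mu/4>2\gamma\sigma$,
\[
\ip{\tilde Ax}{\Delta}\le-\gamma\sigma d+Cnk\sigma e^{-cr^2}+o(n\sigma).
\]

\emph{The quadratic term.} As $\theta\ge0$, the signal part is at most $(p-q)\|Z^T\Delta\|_F^2\le4(p-q)d^2\le\gamma\sigma d/2$. For the noise part, apply Lemma \ref{lem:union} to $A^\circ$ and the matrices $yy'^T/2$, where each row of $y$ and $y'$ is zero or of the form $e_b-e_{b'}$. Use the cost $10\log r$ per nonzero row and $s=\sqrt{(\log r)/d}$. Since $k\le r^2$, we may take
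\[
\mathcal Z=(1+k^2r^{-10})^{2n}\le e^d .
\]
Now let $y+x$ and $y'+x$ be independent labelings drawn from $\pi$, and take expectations. This gives
\[
\ip{W^\circ\Delta}{\Delta}\le Cd\sqrt{d\log r}\le C\sigma d\sqrt{(\log r)/r}.
\]

\emph{The entropy.} By (\ref{eq:ent}) with $y=10\log r$, we have $\sum_iH(\pi_i)\le11d\log r$.

Since $r\ge\sqrt k$, both $k^2re^{-cr^2}$ and $(\log r)/r$ are small when $k_1$ is large. Adding the bounds, for large $n$,
\begin{equation}\label{eq:barrier}
t\ip{\tilde A\pi}{\pi}-t\ip{\tilde Ax}{x}\le-\gamma t\sigma d,\qquad F(\pi)-F(x)\le-\gamma t\sigma d+11d\log r .
\end{equation}
Take $C_1=12/\gamma$, so that the last expression is at most $-d\log r$. Then the maximum of $F$ over the compact set $\{\pi:\sum_i(1-\pi_{i,x_i})\le d\}$ is attained where the sum is less than $d$. This is a local maximizer on $\Pi$, and its loss is at least $\ell(x)-d\ge n/3$.

To leave this set, the Gibbs sampler must visit a labeling at Hamming distance $d$ from $x$. There are at most $\binom nd k^d\le e^{11d\log r}$ of them. By reversibility, the chain started at $x$ is at a given labeling $x'$ at a given time with probability at most $\mathbf p_1(x')/\mathbf p_1(x)$. By (\ref{eq:barrier}), it leaves within $T$ steps with probability at most $Te^{-d\log r}$. \qed

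\appendix
\section{Statements and Proofs of Auxiliary Lemmas}\label{sec:aux}

\begin{lemma}\label{lem:union}
Let $\{Y_\alpha\}$ be a finite family of $n\times n$ matrices with entries in $[-1,1]$. Let the costs $\kappa_\alpha$ satisfy $\sum_\alpha e^{-\kappa_\alpha}\le\mathcal Z$, and let $0<s\le1/2$. With probability at least $1-2/n$,
\[
s|\ip{W}{Y_\alpha}|\le2ps^2\|Y_\alpha\|_F^2+\kappa_\alpha+\log(n\mathcal Z)\qquad\text{for all }\alpha .
\]
\end{lemma}
\begin{proof}
For $|y|\le1$ we have $\E e^{yW_{ij}}\le e^{py^2}$. Hence $\E e^{\pm s\ip{W}{Y}}\le\exp(2ps^2\|Y\|_F^2)$. Apply Markov's inequality and a union bound.
\end{proof}

\begin{lemma}\label{lem:noise}
Assume (\ref{eq:cond}). With probability at least $1-6/n$, the following hold.
\begin{enumerate}
\item[(a)] For all $\pi\in\Pi$ and all $a,b$: $\ |\bar\xi_{ab}|\le CL(1+N_b/m)$.
\item[(b)] For all $\pi\in\Pi$: $\ \ip{\xi}{\pi-\bar\pi}\le C\sqrt{c_0}\,L\,(Q+B)+C\omega$.
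\item[(c)] For all $a$, all $v_i\in[0,1]$ and all probability vectors $w_i$ on $[K]$, with $S=\sum_{i\in\cC_a}v_i$:
\[
t\Big|\sum_{i,j\in\cC_a}W_{ij}v_iv_j\ip{w_i}{w_j}\Big|\le16L^2S^2/m+S+C\omega .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Each part applies Lemma \ref{lem:union} once. In each case $s\le1/2$ by (\ref{eq:sizes}), and $\log(n\mathcal Z)\le C\omega$. Recall that $pt^2\le c_0L/m$.

(a) Take $Y=1_{\cC_a}y^T$ with $y\in\{0,1\}^n$, cost $4L\|y\|_1$, $\mathcal Z=k(1+\Lambda^{-4})^n$ and $s=t$. Then
\[
t|1_{\cC_a}^TWy|\le CL\|y\|_1+C\omega .
\]
The left side is convex in $y$ and the right side is linear, so the bound extends to $y\in[0,1]^n$. Apply it to column $b$ of $\pi$.

(b) For labelings $x,x'$ take $Y=(x'-\bar x')x^T$, with cost $4L(Q(x)+Q(x'))$ and $s=t/\sqrt{c_0}$. A labeling is determined by its labels $b(a)$ and by the nodes that deviate from them, with their labels. So we may take $\mathcal Z=K^{2k}(1+K\Lambda^{-4})^{2n}$. This gives
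\[
t\ip{W}{Y}\le\sqrt{c_0}\,L\big(2\|Y\|_F^2/m+4Q(x)+4Q(x')\big)+C\omega,
\]
where
\[
\|Y\|_F^2=\sum_bN_b(x)\sum_aN_{ab}(x')\big(1-N_{ab}(x')/n_a\big).
\]
Draw $x$ and $x'$ independently from the product measure $\pi$, so that $\E Y=(\pi-\bar\pi)\pi^T$. By concavity, $\E Q(x)\le Q(\pi)$ and
\[
\E\|Y\|_F^2\le\sum_bN_b\sum_aN_{ab}(1-N_{ab}/n_a)\le20\rho mQ+mB .
\]
The last step treats the labels with $N_b\le10\rho m$ and the others separately, and uses $\sum_bN_{ab}(1-N_{ab}/n_a)\le2Q_a$.

(c) Let $x,x'$ be $n\times K$ matrices whose rows are zero or basis vectors and vanish outside one community $\cC_a$. Write $|x|$ for the number of nonzero rows. Take $Y=xx'^T$, with cost $4L(|x|+|x'|)$, $\mathcal Z=k(1+K\Lambda^{-4})^{2n}$ and $s=8Lt$. Since $\|Y\|_F^2\le|x||x'|$,
\[
t|\ip{W}{Y}|\le16L^2|x||x'|/m+(|x|+|x'|)/2+C\omega .
\]
Draw $x$ and $x'$ independently, with row $i\in\cC_a$ having mean $v_iw_i$, and take expectations.
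\end{proof}

\begin{lemma}\label{lem:frozen}
If $C_0$ is large, $a$ is frozen and $\max_b\tilde N_{ab}\le(1-\varepsilon/2)n_a$, then $G_a\ge\varepsilon Ln_a/48$.
\end{lemma}
\begin{proof}
Let $b_i$ be a most likely label under $h_i$, and draw $i,j$ independently and uniformly from $\cC_a$. Since $1-h_{i,b_i}\le1-\|h_i\|_2^2$, the mean of $1-h_{i,b_i}$ is at most $s_a$. Hence $\p(h_{i,b_i}<3/4)\le4s_a$. Also $\p(b_i=b)\le\tilde N_{ab}/n_a+s_a$ for each $b$, so $\p(b_i\ne b_j)\ge\varepsilon/2-s_a$. By Markov's inequality, $\p(v_{j,b_i}>\Lambda^{-1/8})\le\Lambda^{-1/8}$.

So with probability at least $\varepsilon/2-9s_a-\Lambda^{-1/8}\ge\varepsilon/4$, we have
\[
h_{i,b_i}\ge\tfrac34,\qquad h_{j,b_j}\ge\tfrac34,\qquad b_i\ne b_j,\qquad v_{j,b_i}\le\Lambda^{-1/8}.
\]
In that case $h_{j,b_i}\le1/4$, and hence $h_{j,b_i}\le\frac43\Lambda^{-1/8}$. Data processing applied to the event $\{b_i\}$ gives
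\[
\kl(h_i\|h_j)\ge\tfrac34\log(1/h_{j,b_i})-\log2\ge L/12 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:pop}
Let $\delta=1/(100\rho)$, so that $\varepsilon=\delta/(6\rho)$. Suppose $\theta\in[2/3,5/6]$ and
\[
\Big|\frac{U_{ab}}{2\Lambda}-\frac{N_{ab}-\theta N_b}m\Big|\le\delta\Big(1+\frac{N_b}m\Big)\qquad\text{for all }a,b.
\]
Then $\ell+B\le C(mJ+\Gamma)$.
\end{lemma}
\begin{proof}
Measure all masses in units of $m$. Then $100\delta\le n_a\le\rho$ and $\sum_bN_b=k$. With $y_{ab}=U_{ab}/(2\Lambda)$,
\[
N_{ab}-0.85N_b-\delta\le y_{ab}\le N_{ab}-0.65N_b+\delta .
\]

\emph{Oversized labels.} Some label has $N_b\le k/K\le1$, so $\max_by_{ab}\ge-1$ for every $a$. If $N_b>10\rho$, then $y_{ab}\le-N_b/2$, and $\min\{g_{ab}/\Lambda,k\}\ge N_b/2$. Hence $B\le2\Gamma$.

\emph{Merged communities.} Call a community \emph{pure} if it is not mixed. Among the pure communities with a common label $b(a)$, single out one of largest size and call the others \emph{surplus}. Let $J'$ be the number of surplus communities. Call mass \emph{stray} if it belongs to a mixed community, or to a pure community $a$ and a label other than $b(a)$. The total stray mass is at most $Q+\rho J$.

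At least $K-(k-J-J')\ge J'$ labels are not of the form $b(a)$ with $a$ pure, and they carry only stray mass. If each of them has $N_b>\delta$, then $J'\le(Q+\rho J)/\delta$. Otherwise some label has $N_b\le\delta$, so $\max_by_{ab}\ge-0.02n_a$ for every $a$. A surplus community $a$ shares its label with a pure community at least as large, so
\[
y_{a,b(a)}\le0.35n_a-0.65(1-\varepsilon)n_a+\delta\le-0.28n_a .
\]
It therefore contributes at least $\delta^2$ to $\Gamma$. In both cases,
\begin{equation}\label{eq:surplus}
J'\le\Gamma/\delta^2+(Q+\rho J)/\delta .
\end{equation}

\emph{Errors of pure communities.} Let $a$ be pure, and suppose the other communities place mass at most $\delta$ on $b(a)$. Then
\[
y_{a,b(a)}\ge0.15(1-\varepsilon)n_a-2\delta\ge0.12n_a,\qquad y_{ab}\le\varepsilon n_a+\delta\le0.02n_a\quad\text{for }b\ne b(a).
\]
So $a$ contributes at least $\delta Q_a$ to $\Gamma$. Every other pure community either shares $b(a)$ with another pure community or has stray mass more than $\delta$ on $b(a)$. There are at most $2J'+(Q+\rho J)/\delta$ of these, and each has $Q_a\le\varepsilon\rho$. With (\ref{eq:surplus}),
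\[
Q\le\rho J+\frac\Gamma\delta+\varepsilon\rho\Big(2J'+\frac{Q+\rho J}\delta\Big)\le C(J+\Gamma)+\frac{3\varepsilon\rho}\delta Q=C(J+\Gamma)+\frac Q2 .
\]
Thus $Q$ and $J'$ are at most $C(J+\Gamma)$. The map $a\mapsto b(a)$ is injective on the pure communities that are not surplus. Extending it to an injection from $[k]$ to $[K]$ gives $\ell\le Q+\rho(J+J')$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{art} M. C. Angelini and F. Ricci-Tersenghi. Limits and performances of algorithms based on simulated annealing in solving sparse hard inference problems. \emph{Phys. Rev. X} 13, 2023. arXiv:2206.04760.
\bibitem{bhamidi} S. Bhamidi, D. Gamarnik, R. van der Hofstad, N. Litvak, P. Pra{\l}at, F. Skerman and Y. Tousinejad. The stochastic block model has the overlap graph property for modularity. arXiv:2605.10911, 2026.
\bibitem{blei} D. M. Blei, A. Kucukelbir and J. D. McAuliffe. Variational inference: a review for statisticians. \emph{J. Amer. Statist. Assoc.} 112, 2017.
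\bibitem{chatterjee} S. Chatterjee. Estimation in spin glasses: a first step. \emph{Ann. Statist.} 35, 2007.
\bibitem{dgr} A. Doucet, S. J. Godsill and C. P. Robert. Marginal maximum a posteriori estimation using Markov chain Monte Carlo. \emph{Stat. Comput.} 12, 2002.
\bibitem{js} M. Jerrum and G. B. Sorkin. The Metropolis algorithm for graph bisection. \emph{Discrete Appl. Math.} 82, 1998.
\bibitem{lr} J. Lei and A. Rinaldo. Consistency of spectral clustering in stochastic block models. \emph{Ann. Statist.} 43, 2015.
\bibitem{lwy} B. Liu, J. Wang and M.-C. Yue. Optimal community recovery by spectrally initialized variational EM in general stochastic block models. arXiv:2610.04376, 2026.
\bibitem{lmrrw} K. Liu, S. Mohanty, P. Raghavendra, A. Rajaraman and D. X. Wu. Locally stationary distributions: a framework for analyzing slow-mixing Markov chains. \emph{FOCS}, 2024. arXiv:2405.20849.
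\bibitem{mss} D. Minzer, A. Sah and M. Sawhney. On perfectly friendly bisections of random graphs. \emph{Ann. Probab.} 52, 2024.
\bibitem{mswy} S. S. Mukherjee, P. Sarkar, Y. X. R. Wang and B. Yan. Mean field for the stochastic blockmodel: optimization landscape and convergence issues. \emph{NeurIPS}, 2018.
\bibitem{ps} V. Paliy and Y. Sohn. Rapid mixing within a phase for Ising models. arXiv:2610.23777, 2026.
\bibitem{rb} J. Reichardt and S. Bornholdt. Statistical mechanics of community detection. \emph{Phys. Rev. E} 74, 2006.
\bibitem{swm} P. Sarkar, Y. X. R. Wang and S. S. Mukherjee. When random initializations help: a study of variational inference for community detection. \emph{J. Mach. Learn. Res.} 22, 2021.
\bibitem{sellke} M. Sellke. Exponentially slow mixing of the low temperature SK model. Preprint, 2025.
\bibitem{un} N. Ueda and R. Nakano. Deterministic annealing EM algorithm. \emph{Neural Networks} 11, 1998.
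\bibitem{zz16} A. Y. Zhang and H. H. Zhou. Minimax rates of community detection in stochastic block models. \emph{Ann. Statist.} 44, 2016.
\bibitem{zz20} A. Y. Zhang and H. H. Zhou. Theoretical and computational guarantees of mean field variational inference for community detection. \emph{Ann. Statist.} 48, 2020. arXiv:1710.11268.
\bibitem{zg} B. Zhuo and C. Gao. Mixing time of Metropolis--Hastings for Bayesian community detection. \emph{J. Mach. Learn. Res.} 22, 2021. arXiv:1811.02612.
\end{thebibliography}

\end{document}
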